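\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}_0}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\Dinf}{D^\vee_{\xi,\ell,\infty}(\pi)}
\newcommand{\oN}{\overline{N}}
\newcommand{\oB}{\overline{B}}
\newcommand{\on}{\overline{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
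\newtheorem*{rem}{Remark}

\begin{document}
\title{Harmonic functions and the equivariant sheaf attached to Breuil's functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the group of $\Qp$-points of a split reductive group with connected centre, $B$ a Borel subgroup, and $\pi$ a smooth torsion representation of $G$. For $\pi$ admissible of finite length, Erd\'elyi and Z\'abr\'adi \cite{EZ} constructed a natural $G$-equivariant map from $\pi^\vee$ to the global sections of a sheaf $\YY$ on $G/B$ attached to Breuil's module $D^\vee_{\xi,\ell}(\pi)$. We give a short self-contained proof of their theorem, including the construction of $\YY$. We realize the sections of $\YY$ as $D^\vee_{\xi,\ell}(\pi)$-valued functions on subsets of $G$ that satisfy a distribution relation. The group then acts by translation, and the map is given by Frobenius reciprocity. Neither admissibility nor finite length is needed.
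\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}

Fix a finite extension $K/\Qp$ with ring of integers $o$. We write $(\cdot)^\vee=\Hom_o(\cdot,K/o)$ for Pontryagin duals, with the contragredient action, and $\Lambda(\cdot)$ for Iwasawa algebras over $o$. The symbol $J(\mathcal{G}_1/\mathcal{G}_2)$ stands for a set of left coset representatives, and $\Tr_{\mathcal{G}_1/\mathcal{G}_2}$ for their sum.

Let $\mathbf{G}$ be a split connected reductive group over $\Zp$ with connected centre, and let $\mathbf{B}=\mathbf{TN}$ and $\overline{\mathbf{B}}=\mathbf{T}\overline{\mathbf{N}}$ be opposite Borel subgroups. The groups of $\Qp$-points are $G,B,T,\dots$ and the groups of $\Zp$-points are $G_0,B_0,T_0,\dots$. Choose a cocharacter $\xi$ of $\mathbf{T}$ whose composite with every simple root is the identity, and put $s:=\xi(p)$ and $\Gamma:=\xi(\Zp^\times)$. We use the monoids
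\[
T_+:=\{t\in T\mid tN_0t^{-1}\subseteq N_0\},\qquad B_+:=N_0T_+,\qquad Q:=\bigcup_{k\geq0}B_0s^k .
\]
Every element of $T_+$ divides a power of $s$ in $T_+$. For $r\geq1$ let $U^{(r)}$ be the kernel of $G_0\to\mathbf{G}(\mathbb{Z}/p^r)$ and $\oN^{(r)}:=U^{(r)}\cap\oN$. We have the Iwahori factorization $U^{(r)}=(U^{(r)}\cap B_0)\oN^{(r)}$ and the inclusion $s^{-1}\oN^{(r)}s\subseteq\oN^{(r)}$.

We identify $G/B$ with $G/\oB$ by $gw_0B\mapsto g\oB$, where $w_0$ is the longest element of the Weyl group. The compact open subset $\CC:=N_0\oB/\oB$ is homeomorphic to $N_0$, with $us^k\CC$ corresponding to the coset $us^kN_0s^{-k}$. It is stable under $B_+$ and, by the Iwahori factorization, under $U^{(1)}$.

For $t\in T_+$ let $\JJ_t$ be the family of all sets $J\subset N_0t$ of representatives of the finite set $N_0t/N_0$. For any one $J\in\JJ_t$ we have $N_0t=\bigsqcup_{b\in J}bN_0$, whence
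\begin{gather}
\CC=\bigsqcup_{b\in J}b\CC,\qquad Qt=JQ,\label{part}\\
\JJ_{tt'}=\Bigl\{\,\bigsqcup_{b\in J}bJ_b\Bigm| J_b\in\JJ_{t'}\Bigr\}\qquad(t'\in T_+).\label{refine}
\end{gather}
An action of $B_+$ on a topological $o$-module $E$ by continuous endomorphisms is \emph{\'etale} if the maps $E^J\to E$, $(x_b)\mapsto x=\sum_{b\in J}bx_b$ are topological isomorphisms for all $t\in T_+$ and $J\in\JJ_t$. It is enough to test one $J$ for each $t$. The component $\psi_bx:=x_b$ depends only on $b$ and $x$. We have $\psi_b=b^{-1}$ for $b\in B_0$, and $\psi_{bc}=\psi_c\psi_b$ by \eqref{refine}.

Finally, fix a simple root $\alpha$ and a parametrization $u_\alpha\colon\Zp\to N_{\alpha,0}$ of its root subgroup in $N_0$. Let $\ell=\ell_\alpha\colon N_0\to\Zp$ be the corresponding projection and $H_0$ its kernel, so that $N_0=H_0\rtimes N_{\alpha,0}$. Let $H_k$ be the normal closure of $s^kH_0s^{-k}$ in $N_0$. These groups form a basis of open subgroups of $H_0$, and $tH_kt^{-1}\subseteq H_k$ for $t\in T_+$. Put $R:=\Lambda(N_{\alpha,0})=o[[X]]$ with $X=u_\alpha(1)-1$. Conjugation by $t\in T_+$ is an endomorphism $\varphi_t$ of $R$, and $R$ is free over $\varphi_t(R)$ on $I_t:=J(N_{\alpha,0}/tN_{\alpha,0}t^{-1})$. Moreover,
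\begin{equation}\label{standard}
\{uht\mid u\in I_t,\ h\in J(H_0/tH_0t^{-1})\}\in\JJ_t .
\end{equation}
Modulo a power of $p$, inverting $X$ is the same as inverting $\varphi_t(X)$. For $r$ large, $\varphi_{s^r}(X)$ is central in $\Lambda(N_0/H_k)$. We put $\Lambda_\ell(N_0):=\varprojlim_{e,k}(\Lambda(N_0/H_k)/p^e)[1/X]$.

\subsection{General overview}\label{overview}

Colmez \cite{C} attaches a $(\varphi,\Gamma)$-module to a representation $\pi$ of $\GL_2(\Qp)$, and an equivariant sheaf on $\mathbb{P}^1(\Qp)$ to a $(\varphi,\Gamma)$-module together with a character. His Thm.\ IV.4.7 relates the two constructions by an equivariant map from $\pi^\vee$ to the global sections. For split groups, the first construction was generalized by Schneider and Vign\'eras \cite{SVig} and by Breuil \cite{B}, and the second by Schneider, Vign\'eras, and Z\'abr\'adi \cite{SVZ}. The main theorem of Erd\'elyi and Z\'abr\'adi \cite[Thm.\ 4.17]{EZ} supplies the equivariant map in this generality. We first describe the objects in its statement.

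Let $\pi$ be a smooth $o$-torsion representation of $G$. The Hecke operators $F_t:=\Tr_{H_0/tH_0t^{-1}}\circ\, t$ on $\pi^{H_0}$ ($t\in T_+$) are $\varphi_t$-semilinear and satisfy $F_tF_{t'}=F_{tt'}$. Let $\MM$ be the directed set of those $\Gamma$-stable, finitely generated $R[F_s]$-submodules $M\subseteq\pi^{H_0}$ for which $M^\vee$ is finitely generated over $R$. Each $M\in\MM$ is killed by a power of $p$. Breuil's module is
\[
D=D^\vee_{\xi,\ell}(\pi):=\varprojlim_{M\in\MM}D_M,\qquad D_M:=M^\vee[1/X].
\]
Let $M_k$ be the $o[N_0]$-submodule of $\pi^{H_k}$ generated by $\Tr_{H_k/s^kH_0s^{-k}}(s^kM)$. The noncommutative variant of $D$ introduced in \cite{EZ} is the $\Lambda_\ell(N_0)$-module
\[
\Dinf:=\varprojlim_{M\in\MM,\ k\geq0}M_k^\vee[1/X].
\]
Its transition maps are the linear maps compatible with restriction from $\pi^\vee$. Both modules carry the projective limit of the $X$-adic topologies, which is complete and Hausdorff. Restriction of linear forms gives continuous $N_0$-equivariant maps
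\[
\theta\colon\pi^\vee\to D,\qquad \pr\colon\pi^\vee\to\Dinf .
\]
(The second is denoted by $\pr\circ\pr_{SV}$ in \cite{EZ}.) The action of $N_0$ on $\Dinf$ extends to an \'etale action of $B_+$ with
\begin{equation}\label{psieq}
\psi_b\pr(\mu)=\pr(b^{-1}\mu)\qquad(b\in B_+,\ \mu\in\pi^\vee).
\end{equation}
The submodule $\Dinf^{bd}$ of \emph{bounded elements} is the union of the compact $\psi_s$-stable $\Lambda(N_0)$-submodules.

For $g\in G$ the set $\mathcal{U}_g:=\{u\in N_0\mid gu\in N_0\oB\}$ is compact and open. For $u\in\mathcal{U}_g$ write $gu=b(g,u)\on(g,u)$ with $b(g,u)\in N_0T$ and $\on(g,u)\in\oN$. We always view a section of a sheaf on a compact open subset of $G/B$ as a global section, extending it by zero. The sheaf $\YY=\YY_{\alpha,\pi}$ of \cite{EZ} is the $G$-equivariant sheaf on $G/B$ with the following two properties.
\begin{enumerate}
\item[(Y1)] $\YY(\CC)=\Dinf^{bd}$ as a $B_+$-module, and on it $\res_{b\CC}=b\circ\psi_b$ for $b\in B_+$.
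\item[(Y2)] For $g\in G$ and $x\in\YY(\CC)$ we have, with the limit taken in $\Dinf$,
\[
\res_{\CC}(gx)=\mathcal{H}_g(x):=\lim_{k\to\infty}\ \sum_{u\in J(N_0/s^kN_0s^{-k})\cap\,\mathcal{U}_g}\bigl(b(g,u)s^k\bigr)\,\psi_{us^k}x .
\]
\end{enumerate}
These determine $\YY$: the first describes it on $\CC$, and the second says how the translates of $\CC$ are glued. The \emph{weak topology} on $\YY(\CC)$ is the inductive limit topology of the above compact submodules. On $\YY(G/B)$ it is the coarsest topology making all the maps $\res_{\CC}\circ\, g$ continuous, so that $G$ acts by homeomorphisms.

The theorem of Erd\'elyi and Z\'abr\'adi states that, for $\pi$ admissible of finite length, the sections $g\pr(g^{-1}\mu)\in\YY(g\CC)$ glue to a continuous $G$-equivariant map $\beta_{G/B,\pi}\colon\pi^\vee\to\YY(G/B)$ that is natural in $\pi$. This map is nonzero if $D\neq0$, and injective if in addition $\pi$ is irreducible.

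Their proof passes from $D$ to $\Dinf$ by means of an equivalence of categories \cite[Thm.\ 8.20]{SVZ}. It obtains $\YY$ from the integration theory of \cite[\S\S5--6]{SVZ}, in which one shows that the limits $\mathcal{H}_g$ exist, preserve bounded elements, and satisfy the relations needed for a group action. The gluing is then checked by an estimate in an \'etale hull. Later Z\'abr\'adi \cite{Z} proved an analogue for a multivariable functor, valid for all smooth $\pi$; see also \cite{JZ}. The sheaf in \cite{Z} is a different one. It is defined using the action of $G$ on $\pi$, and its sections on $\CC$ are the \'etale hull of the image of $\pi^\vee$.

\subsection{Summary of the results}

We prove the theorem, together with all the existence statements in section \ref{overview}, for an arbitrary smooth $o$-torsion representation $\pi$ (Thm.\ \ref{main}). The starting point is that the function $f(g)=\theta(g^{-1}\mu)$ satisfies
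\begin{equation}\label{harm}
f(g)=\sum_{b\in J}b\,f(gb)\qquad(t\in T_+,\ J\in\JJ_t).
\end{equation}
This merely restates the definition of the action of $T_+$ on $D$ (Prop.\ \ref{action}). We call the solutions of \eqref{harm} \emph{harmonic}, and describe every object in the theorem by such functions.

In section \ref{modules} we show that $\Dinf$ is the module of harmonic functions $B_+\to D$. In section \ref{sheaves} we define $\YY(\Omega)$ as a module of harmonic functions on $\{g\mid g\CC\subseteq\Omega\}$, subject to a boundedness and continuity condition. Since $G$ acts by left translation, there are no group relations to verify. Since $g\mapsto\theta(g^{-1}\mu)$ is defined on all of $G$, it is a global section from the outset. The remaining work is to extend a bounded harmonic function from $B_+$ to $\{g\mid g\CC\subseteq\CC\}$, which takes one estimate in $D$ (Prop.\ \ref{extension}). Properties (Y1) and (Y2) follow from this, so the sheaf and the map are those of \cite{EZ}.

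The proofs use only Pontryagin duality and the standard structure theory of $G$. In particular, no result of \cite{EZ} or \cite{SVZ} is assumed. The comparison of $D$ with the functor of Schneider and Vign\'eras, a separate result of \cite{EZ}, is neither used nor reproved.

Several ideas are borrowed. The action of $T_+$ in section \ref{Taction} is constructed as in \cite[\S3.2]{EZ}, starting from an argument of Colmez, Emerton, and Breuil (\cite{C}, \cite{E}, \cite[Lemma 2.6]{B}). The base change along $u_\alpha$ in section \ref{variant} comes from \cite{SVZ}, where the values $f_x(us^k)$ of our functions already serve to define boundedness. The use of Riemann sums in this subject is due to \cite{C} and \cite{SVZ}. Correcting an approximate distribution relation by a limit is a classical device in $p$-adic integration (Manin, Amice--V\'elu, Vishik).

\section{Breuil's functor and harmonic functions on $B_+$}\label{modules}

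\subsection{The action of $T_+$}\label{Taction}

For $M\in\MM$ and $t\in T_+$ put $F_t^*M:=RF_t(M)$. We identify the dual of $R\otimes_{\varphi_t}M=\bigoplus_{u\in I_t}u\otimes M$ with $R\otimes_{\varphi_t}M^\vee$, summand by summand.

\begin{lem}\label{finite}
The module $F_t^*M$ lies in $\MM$, the surjection $1\otimes F_t\colon R\otimes_{\varphi_t}M\to F_t^*M$ has finite kernel, and $F_s^*M$ has finite index in $M$.
\end{lem}
\begin{proof}
The first claim holds because $F_t$ commutes with $F_s$ and $\Gamma$, and $(F_t^*M)^\vee$ embeds into $R\otimes_{\varphi_t}M^\vee$. The quotient $M/F_s^*M$ is smooth, torsion, and finitely generated over $R$, hence finite. So the map $D_M\to R\otimes_{\varphi_s}D_M$ dual to $1\otimes F_s$ is injective. Both sides have the same finite length over $R[1/X]$, so it is bijective. This means that $1\otimes F_s$ has finite kernel, and then so does its iterate $1\otimes F_{s^k}$. If $tt'=s^k$ with $t'\in T_+$, the kernel of $1\otimes F_{s^k}$ contains $R\otimes_{\varphi_{t'}}\Ker(1\otimes F_t)$. Hence $\Ker(1\otimes F_t)$ is finite.
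\end{proof}

The quotient $D_M$ of $D$ depends only on the commensurability class of $M$. The rule $M\mapsto F_t^*M$ preserves sums and inclusions of finite index, so it defines an order-preserving action of $T_+$ on the set of these classes. By the lemma $s$ acts trivially, so every $t\in T_+$ acts bijectively. Therefore the isomorphisms $D_{F_t^*M}\to R\otimes_{\varphi_t}D_M$ dual to $1\otimes F_t$ give in the limit a topological isomorphism
\[
\delta_t\colon D\to R\otimes_{\varphi_t}D .
\]
We put $td:=\delta_t^{-1}(1\otimes d)$. These operators are continuous and $\varphi_t$-semilinear, and they are multiplicative in $t$ as $F_tF_{t'}=F_{tt'}$. So $B_+$ acts on $D$, with $H_0$ acting trivially.

A morphism $\rho\colon\pi\to\pi'$ maps $\MM$ into the corresponding set for $\pi'$ and commutes with each $F_t$. Hence it induces a continuous $B_+$-equivariant map $\rho^*\colon D^\vee_{\xi,\ell}(\pi')\to D^\vee_{\xi,\ell}(\pi)$ with $\rho^*\circ\theta=\theta\circ\rho^\vee$.

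\begin{pro}\label{action}
Let $t\in T_+$ and $J\in\JJ_t$.
\begin{enumerate}[$a)$]
\item The map $D^{I_t}\to D$, $(d_u)\mapsto\sum_u utd_u$ is a topological isomorphism.
\item We have $\theta(\mu)=\sum_{b\in J}b\,\theta(b^{-1}\mu)$ for all $\mu\in\pi^\vee$.
\item Let $\LL$ be the set of open $Q$-stable $o$-submodules $L\subseteq D$ such that $D/L$ is a smooth $o$-torsion representation of $B_0$. Then $\LL$ is a basis of neighbourhoods of $0$.
\end{enumerate}
\end{pro}
\begin{proof}
The map in $a)$ is $\delta_t^{-1}$. In $b)$ each term depends only on $bN_0$, so we may take $J$ to be the set \eqref{standard}. From $\mu(uF_tm)=\sum_h((uht)^{-1}\mu)(m)$ we get $\delta_t\theta(\mu)=\sum_{u,h}u\otimes\theta((uht)^{-1}\mu)$, which is the claim.

For $c)$, an open subgroup of $T_0$ fixes the generators of a given $M\in\MM$ and hence stabilizes $M$. So $\sum_{t\in T_0}tM$ is a finite sum, and the $T_0$-stable $M$ are cofinal in $\MM$. For such an $M$ the monoid $Q$ acts on the quotient $D_M$ of $D$. The action of $B_0$ is the continuous one induced from $M^\vee$. Let $D_M^0$ be the image of $M^\vee$ in $D_M$. The submodules $X^nD_M^0$ are $B_0$-stable and form a basis of neighbourhoods of $0$. Choose $e$ and $c$ with $p^eM=0$ and $sD_M^0\subseteq X^{-c}D_M^0$. As $\varphi_s(X)\equiv X^p\pmod p$, for large $n$ we have
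\[
s(X^nD_M^0)\subseteq X^{p(n-e)-c}D_M^0\subseteq X^nD_M^0 .
\]
The preimages in $D$ of these $X^nD_M^0$ lie in $\LL$.
\end{proof}

We call a subset of $D$ \emph{bounded} if its image in $D/L$ is finite for every $L\in\LL$. Compact sets are bounded, and so is the union of the $B_0$-translates of a bounded set. Since $D=\varprojlim_LD/L$, the closed $o$-span of a bounded set is compact.

\begin{df}
Let $Y\subseteq G$ satisfy $YB_+\subseteq Y$. A function $f\colon Y\to D$ is \emph{harmonic} if \eqref{harm} holds for all $g\in Y$.
\end{df}

The case $t\in T_0$ of \eqref{harm} says that $f(gb)=b^{-1}f(g)$ for $b\in B_0$.

\subsection{The $\Lambda_\ell(N_0)$-variant}\label{variant}

We work with an explicit model of $\Dinf$. Put
\[
\DD_k:=o[H_0/H_k]\otimes_oD,\qquad \DD:=\varprojlim_k\DD_k=\varprojlim_M\Lambda_\ell(N_0)\otimes_{o[[X]][1/X]}D_M,
\]
and write $[x]_k$ for the image of $x\in\DD$ in $\DD_k$. Note that $\DD_0=D$. The monoid $B_+=H_0\rtimes N_{\alpha,0}T_+$ acts on each $\DD_k$: the group $H_0$ acts on the first factor, and $c\in N_{\alpha,0}T_+$ acts by $h\otimes d\mapsto chc^{-1}\otimes cd$. Since $s^kH_0s^{-k}\subseteq H_k$, we have
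\begin{equation}\label{contract}
[by]_k=b(1\otimes[y]_0)\qquad(y\in\DD,\ b\in B_+s^k).
\end{equation}

\begin{lem}
The action of $B_+$ on $\DD$ is \'etale.
\end{lem}
\begin{proof}
View $\DD$ as the module of finitely additive $D$-valued measures on the compact open subsets of $H_0$. An element $uht$ of the set \eqref{standard} maps $\DD$ homeomorphically onto the measures with values in $utD$ and support in $u(htH_0t^{-1})u^{-1}$. For fixed $u$ these compact open sets partition $H_0$. The lemma now follows from Prop.\ \ref{action} $a)$.
\end{proof}

For $x\in\DD$ define $f_x\colon B_+\to D$ by $f_x(b):=[\psi_bx]_0$. Then $f_{\psi_bx}(c)=f_x(bc)$.

\begin{pro}\label{functions}
The map $x\mapsto f_x$ is a bijection from $\DD$ onto the harmonic functions on $B_+$, and
\begin{equation}\label{inverse}
[x]_k=\sum_{b\in J}b(1\otimes f_x(b))\qquad(J\in\JJ_{s^k}).
\end{equation}
The element $x$ lies in the union $\DD^{bd}$ of the compact $\psi_s$-stable $\Lambda(N_0)$-submodules if and only if $f_x(bQ)$ is bounded for every $b\in B_+$.
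\end{pro}
\begin{proof}
Applying $[\cdot]_0$ to $\psi_bx=\sum_{c\in J}c\,\psi_{bc}x$ shows that $f_x$ is harmonic. Applying \eqref{contract} to $x=\sum_{b\in J}b\,\psi_bx$ gives \eqref{inverse}, and hence the injectivity.

Let $f$ be harmonic. Choose $J_k\in\JJ_{s^k}$ and put $x_k:=\sum_{b\in J_k}b(1\otimes f(b))\in\DD$. Suppose that $b\in N_0t$ and $tt'=s^k$ with $t,t'\in T_+$. By \eqref{refine} we have $\psi_bx_k=\sum_{c\in J'}c(1\otimes f(bc))$ for some $J'\in\JJ_{t'}$, so $f_{x_k}(b)=f(b)$. By \eqref{inverse} we get $[x_j]_k=[x_k]_k$ for $j\geq k$. Thus the $x_k$ converge to some $x\in\DD$, and $f_x=f$ by continuity.

Suppose that $x$ lies in a compact $\psi_s$-stable $\Lambda(N_0)$-submodule $E$, and let $b\in N_0t$. The elements of $bQ$ have the form $us^ktt_0$ with $u\in N_0$ and $t_0\in T_0$. So $f_x(bQ)$ lies in the bounded set $T_0[\psi_tE]_0$. Conversely, suppose that $f_x(Q)$ lies in a compact $o$-submodule $D_c\subseteq D$. Then $\{y\in\DD\mid f_y(Q)\subseteq D_c\}$ is a closed $o$-submodule that contains $x$ and is stable under $N_0$ and $\psi_s$. By \eqref{inverse} its image in each $\DD_k$ is relatively compact, so it is compact.
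\end{proof}

By Prop.\ \ref{action} $b)$ and Prop.\ \ref{functions} there is a unique map $\eta\colon\pi^\vee\to\DD$ with $f_{\eta(\mu)}(b)=\theta(b^{-1}\mu)$. It satisfies $\psi_b\eta(\mu)=\eta(b^{-1}\mu)$. The next proposition serves only to match the pair $(\DD,\eta)$ with the definitions in section \ref{overview}.

\begin{pro}\label{compare}
There is a topological isomorphism $\Dinf\cong\DD$ of $\Lambda_\ell(N_0)$-modules carrying $\pr$ to $\eta$. The resulting action of $B_+$ on $\Dinf$ is the only \'etale action that extends the action of $N_0$ and satisfies \eqref{psieq}.
\end{pro}
\begin{proof}
Fix $M$ and $k$. Let $V:=H_k\rtimes u_\alpha(p^k\Zp)$ act on $M$ with $H_k$ acting trivially and $u_\alpha(p^ka)$ acting as $u_\alpha(a)$. Consider the surjection
\[
\tau\colon E:=o[N_0]\otimes_{o[V]}M\to M_k,\qquad v\otimes m\mapsto v\Tr_{H_k/s^kH_0s^{-k}}(s^km).
\]
The elements $v=hu$ with $h\in J(H_0/H_k)$ and $u\in I_{s^k}$ represent $N_0/V$. So $E=\bigoplus_hh(R\otimes_{\varphi_{s^k}}M)$, and $\Tr_{H_0/H_k}$ identifies $R\otimes_{\varphi_{s^k}}M$ with $E^{H_0}$. Under this identification the restriction of $\tau$ to $E^{H_0}$ is $1\otimes F_{s^k}$. Hence $(\Ker\tau)^{H_0}$ is finite by Lemma \ref{finite}. The augmentation ideal of the finite $p$-group $H_0/H_k$ acts nilpotently on $E$, so $\Ker\tau$ is finite, too. We obtain isomorphisms of $\Lambda_\ell(N_0)$-modules
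\[
M_k^\vee[1/X]\overset{\tau^\vee}{\longrightarrow}E^\vee[1/X]=\bigoplus_vv\otimes D_M\longrightarrow o[H_0/H_k]\otimes_oD_M .
\]
The second map sends $v\otimes d$ to $vs^k(1\otimes d)=h\otimes us^kd$, and it is bijective because $D_M\cong R\otimes_{\varphi_{s^k}}D_M$. The composite sends the restriction of $\mu\in\pi^\vee$ to the image of $\sum_bb(1\otimes\theta(b^{-1}\mu))$, where $b$ runs over the elements $vh's^k$ with $h'\in J(H_k/s^kH_0s^{-k})$. These elements form a member of $\JJ_{s^k}$, so the sum is $[\eta(\mu)]_k$ by \eqref{inverse}.

Thus our isomorphisms commute with the maps from $\pi^\vee$, whose image generates each $M_k^\vee[1/X]$. So the transition maps of section \ref{overview} exist and correspond to the natural ones on the right hand side. Passing to the limit gives the first statement.

For the second, note that the elements $\varphi_t(X)^{-n}\pr(\mu)$ are dense, as they map onto each $M_k^\vee[1/X]$. For any action as in the statement, $\psi_t$ sends such an element to $X^{-n}\pr(t^{-1}\mu)$. This determines the operators $\psi_b$, and they determine the action.
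\end{proof}

From now on we identify $\Dinf=\DD$ and $\pr=\eta$.

\section{Harmonic functions on $G$}\label{sheaves}

\subsection{A $G$-equivariant sheaf on $G/B$}

For an open subset $\Omega\subseteq G/B$ put $G_\Omega:=\{g\in G\mid g\CC\subseteq\Omega\}$. This set is stable under right multiplication by $B_+$ and by $U^{(1)}$.

\begin{df}
Let $L\in\LL$ and $Z\subseteq G_\Omega$. A function $f\colon G_\Omega\to D$ is \emph{$L$-tame on $Z$} if $f(Z)$ is finite modulo $L$ and there is an $r\geq1$ with
\[
f(zh)\equiv f(z)\pmod L\qquad(z\in Z,\ h\in U^{(r)}).
\]
We let $\YY(\Omega)$ be the $o$-module of harmonic functions $G_\Omega\to D$ that are $L$-tame on $gQ$ for all $g\in G_\Omega$ and $L\in\LL$.
\end{df}

In other words, we require $f$ to be bounded and uniformly continuous on each $gQ$. Restriction of functions and the translations $(gf)(z):=f(g^{-1}z)$ make $\YY$ a $G$-equivariant presheaf. We shall use the next two lemmas twice, first to glue sections and then to extend functions from $B_+$.

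\begin{lem}\label{local}
Let $f\colon G_\Omega\to D$ be harmonic, $g\in G_\Omega$, and $J\in\JJ_{s^k}$. If $f$ is $L$-tame on $gJQ$, then it is $L$-tame on $gQ$.
\end{lem}
\begin{proof}
For $z\in gQ$ and $h\in U^{(1)}$ we have $f(zh)=\sum_{b\in J}bf(zb\cdot b^{-1}hb)$. Here $zb\in gQs^k=gJQ$ by \eqref{part}, $bL\subseteq L$, and $b^{-1}hb\to1$ as $h\to1$ for each of the finitely many $b$.
\end{proof}

\begin{lem}\label{riemann}
Let $\tilde f$ be a $D$-valued function on a subset of $G$. Assume that, given $g\in G_\Omega$, $t\in T_+$, and $L\in\LL$, the congruence
\begin{equation}\label{almost}
\tilde f(z)\equiv\sum_{c\in J}c\tilde f(zc)\pmod L\qquad(J\in\JJ_t)
\end{equation}
makes sense and holds for all $z\in gN_0s^k$ once $k$ is large. Then for $g\in G_\Omega$ the limit
\[
f(g):=\lim_{k\to\infty}\sum_{b\in J_k}b\tilde f(gb)
\]
exists, does not depend on the choice of the $J_k\in\JJ_{s^k}$, and is a harmonic function of $g$.
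\end{lem}
\begin{proof}
Write $\Sigma_J(g):=\sum_{b\in J}b\tilde f(gb)$. As $L$ is $Q$-stable, \eqref{refine} and \eqref{almost} show that for large $k$
\[
\Sigma_{J'}(g)\equiv\Sigma_{J_k}(g)\pmod L\qquad\text{for all }J_k\in\JJ_{s^k},\ J'\in\JJ_{s^kt}.
\]
The case $t=s$ gives the existence of the limit and its independence of the choices. For any $t$ and $J\in\JJ_t$ we have $JJ_k\in\JJ_{s^kt}$, so $\sum_{c\in J}cf(gc)=\lim_k\Sigma_{JJ_k}(g)=f(g)$.
\end{proof}

\begin{pro}
$\YY$ is a sheaf.
\end{pro}
\begin{proof}
Let $\Omega=\bigcup_i\Omega_i$ be an open covering. Since $G_{\Omega_i}\cap G_{\Omega_j}=G_{\Omega_i\cap\Omega_j}$, a compatible family of sections defines a harmonic function $\tilde f$ on $Y:=\bigcup_iG_{\Omega_i}$. Let $g\in G_\Omega$. By the compactness of $\CC$, for large $k$ each of the sets $gus^k\CC$ ($u\in N_0$) lies in some $\Omega_i$, that is, $gN_0s^k\subseteq Y$. So $\tilde f$ has at most one harmonic extension to $G_\Omega$, and Lemma \ref{riemann} provides one. It lies in $\YY(\Omega)$ by Lemma \ref{local}.
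\end{proof}

\subsection{The sections on $\CC$}

\begin{lem}\label{deep}
For $g\in G$ there are a finite set $C\subset B_+$ and an integer $k_0\geq0$ with the following property. In the factorization
\[
gus^k=\bigl(b(g,u)s^k\bigr)\bigl(s^{-k}\on(g,u)s^k\bigr)\qquad(u\in\mathcal{U}_g,\ k\geq k_0)
\]
the first factor lies in $CB_0s^{k-k_0}\subseteq CQ$, and the second tends to $1$ uniformly in $u$ as $k\to\infty$.
\end{lem}
\begin{proof}
The product map $N\times T\times\oN\to G$ is an open embedding, so $b(g,u)$ and $\on(g,u)$ range over compact sets. For large $k_0$ the elements $b(g,u)s^{k_0}$ therefore form a compact subset of $B_+$, which meets finitely many cosets of $B_0$. Conjugation by $s^{-k}$ contracts compact subsets of $\oN$ to $1$.
\end{proof}

The key step is the following

\begin{pro}\label{extension}
Restriction to $B_+$ is a bijection from $\YY(\CC)$ onto $\{f_x\mid x\in\DD^{bd}\}$.
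\end{pro}
\begin{proof}
The restriction of a section lies in this set by Prop.\ \ref{functions}. For a finite set $C\subset B_+$ put
\[
Z_r:=CQU^{(r)}=CQ\oN^{(r)}\subseteq G_{\CC}.
\]
We have $Z_rQ\subseteq Z_r$, because $B_0$ normalizes $U^{(r)}$ and $\oN^{(r)}s\subseteq s\oN^{(r)}$. If $g\in G_{\CC}$, then $\mathcal{U}_g=N_0$, so Lemma \ref{deep} yields a $C$ such that
\begin{equation}\label{enter}
\text{for each $r$ we have }gN_0s^k\subseteq Z_r\text{ for all large }k.
\end{equation}

\emph{Injectivity.} Let $f\in\YY(\CC)$ vanish on $B_+$, and fix $g\in G_{\CC}$ and $L\in\LL$. Since $f$ is $L$-tame on $CQ$, we have $f(Z_r)\subseteq L$ for some $r$. By \eqref{enter} and \eqref{harm} with $t=s^k$ we get $f(g)\in L$. As $L$ is arbitrary, $f(g)=0$.

\emph{Surjectivity.} Let $x\in\DD^{bd}$, and define $\tilde f$ on $B_+\oN$ by $\tilde f(b\on):=f_x(b)$. Factor $h\in U^{(r)}$ as $b'\on$ with $b'\in U^{(r)}\cap B_0$. Then $\tilde f(bh)=b'^{-1}f_x(b)$. For any finite $C\subset B_+$ and any $L\in\LL$, the image of $f_x(CQ)$ in the smooth representation $D/L$ is finite. Hence for large $r$
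\begin{equation}\label{estimate}
\tilde f(bh)\equiv f_x(b)\pmod L\qquad(b\in CQ,\ h\in U^{(r)}).
\end{equation}

We claim that, given $C$, $t$, and $L$, the congruence \eqref{almost} holds for all $z\in Z_r$ once $r$ is large. Choose $L'\in\LL$ with $tL'\subseteq L$, and fix $J'\in\JJ_t$. Write $z=bh$ with $b\in CQ$ and $h\in U^{(r)}$. For $c\in N_0t$ we have
\[
zc=bc\cdot c^{-1}hc,\qquad bc\in CQt=CJ'Q,\qquad c^{-1}hc\in t^{-1}U^{(r)}t .
\]
By \eqref{estimate} for the pair $(CJ',L')$ we get $\tilde f(zc)\equiv f_x(bc)\pmod{L'}$ for large $r$, uniformly in $z$ and $c$. Therefore, modulo $L$,
\[
\sum_{c\in J}c\tilde f(zc)\equiv\sum_{c\in J}cf_x(bc)=f_x(b)=\tilde f(z),
\]
as claimed.

By the claim and \eqref{enter}, Lemma \ref{riemann} gives a harmonic function $f$ on $G_{\CC}$. It extends $f_x$, since $f_x$ is harmonic. To check tameness, fix $g$ and $L$, and take $C$ as in \eqref{enter}. Take $r$ so large that both \eqref{estimate} and the claim for $t=s$ hold. As $Z_rQ\subseteq Z_r$, we may iterate the claim to get $f\equiv\tilde f\pmod L$ on $Z_r$. So $f$ is $L$-tame on $Z_r$ by \eqref{estimate}. By \eqref{enter} this set contains $gJQ$ for $J\in\JJ_{s^k}$ and $k$ large. Lemma \ref{local} now shows that $f$ is $L$-tame on $gQ$.
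\end{proof}

We identify $\YY(\CC)$ with $\DD^{bd}$, and keep the notation $f_x$ for the extended function.

\begin{pro}\label{same}
The sheaf $\YY$ satisfies \emph{(Y1)} and \emph{(Y2)}. In particular, it is the sheaf $\YY_{\alpha,\pi}$.
\end{pro}
\begin{proof}
Let $x\in\YY(\CC)$ and $b\in J\in\JJ_t$. The section $\res_{\CC}(b^{-1}x)$ has the value $f_x(bc)=f_{\psi_bx}(c)$ at $c\in B_+$, so it equals $\psi_bx$. The translate $y$ of $x$ by $b$ is supported on $b\CC$. By what we just saw and \eqref{part}, it satisfies $\psi_by=x$ and $\psi_{b'}y=0$ for the other $b'\in J$. So $y$ is the element $bx$ of $\DD$. Finally, $\res_{b\CC}(x)=b\res_{\CC}(b^{-1}x)=b\psi_bx$. This proves (Y1).

For (Y2) take $k$ large, so that in particular $\mathcal{U}_g$ is a union of cosets of $s^kN_0s^{-k}$. We have $gx=\sum_ugus^ky_u$, where $y_u:=\psi_{us^k}x$ and $u$ runs over $J(N_0/s^kN_0s^{-k})$. The term of index $u$ is supported on $gus^k\CC$. This set lies in $\CC$ if $u\in\mathcal{U}_g$ and is disjoint from $\CC$ otherwise. Write $gus^k=b_u\on_u$ for the factorization in Lemma \ref{deep}; we may assume $\on_u\in U^{(1)}$. Then $\res_{\CC}(gx)$ differs from the $k$th sum in (Y2) by
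\[
\varepsilon_k:=\sum_ub_u(\on_uy_u-y_u),
\]
where $u$ now runs over the representatives lying in $\mathcal{U}_g$. For $k\geq k_0+j$, equation \eqref{contract} gives
\[
[\varepsilon_k]_j=\sum_ub_u(1\otimes d_u),\qquad d_u:=f_x(us^k\on_u^{-1})-f_x(us^k).
\]
Given $L\in\LL$, choose $L'\in\LL$ with $CL'\subseteq L$. As $f_x$ is $L'$-tame on $Q$ and $\on_u\to1$ uniformly, all the $d_u$ lie in $L'$ for large $k$. Since $b_u\in CQ$, we then have $[\varepsilon_k]_j\in o[H_0/H_j]\otimes_oL$. Hence $\varepsilon_k\to0$.
\end{proof}

\subsection{The $G$-equivariant map $\pi^\vee\to\YY(G/B)$}

Let $\rho\colon\pi\to\pi'$ be a morphism. Composing functions with $\rho^*$ gives a morphism $\YY_{\alpha,\pi'}\to\YY_{\alpha,\pi}$ of $G$-equivariant sheaves. By \eqref{inverse}, on $\CC$ it is induced by the continuous $B_+$-equivariant map $1\otimes\rho^*$. This map sends compact $\psi_s$-stable $\Lambda(N_0)$-submodules to such submodules, so the morphism is continuous for the weak topologies. Thus $\pi\mapsto\YY_{\alpha,\pi}(G/B)$ is a contravariant functor to topological representations of $G$.

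\begin{thm}\label{main}
For every smooth $o$-torsion representation $\pi$ of $G$, the formula
\[
\beta_{G/B,\pi}(\mu)(g):=\theta(g^{-1}\mu)\qquad(\mu\in\pi^\vee,\ g\in G)
\]
defines a continuous $G$-equivariant map $\beta_{G/B,\pi}\colon\pi^\vee\to\YY_{\alpha,\pi}(G/B)$. The restriction of $\beta_{G/B,\pi}(\mu)$ to $g\CC$ is $g\pr(g^{-1}\mu)$. These maps form a natural transformation from $(\cdot)^\vee$ to $\YY_{\alpha,\cdot}(G/B)$. If $D^\vee_{\xi,\ell}(\pi)\neq0$, then $\beta_{G/B,\pi}$ is nonzero, and if moreover $\pi$ is irreducible, then it is injective.
\end{thm}
\begin{proof}
Write $\beta=\beta_{G/B,\pi}$. The function $\beta(\mu)$ is harmonic by Prop.\ \ref{action} $b)$, and its values lie in the compact set $\theta(\pi^\vee)$. For $L\in\LL$ the open submodule $\theta^{-1}(L)$ contains the annihilator of a finite subset $W\subset\pi$. Choose $r$ such that $U^{(r)}$ fixes $W$ pointwise. For $h\in U^{(r)}$ and $g\in G$ the linear form $(h^{-1}-1)g^{-1}\mu$ kills $W$, so $\beta(\mu)(gh)\equiv\beta(\mu)(g)\pmod L$. Thus $\beta(\mu)$ is $L$-tame on all of $G$, and it is a global section.

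The $G$-equivariance is clear from the formula, and the naturality follows from $\rho^*\circ\theta=\theta\circ\rho^\vee$. On $B_+$ the function $\beta(\mu)$ equals $f_{\pr(\mu)}$, so $\res_{\CC}\circ\beta=\pr$. By equivariance this gives the restriction to each $g\CC$. It also gives the continuity, since $\res_{\CC}\circ\, g\circ\beta=\pr\circ\, g$ is a continuous map into the compact $\psi_s$-stable $\Lambda(N_0)$-submodule $\pr(\pi^\vee)$.

If $D\neq0$, then some $D_M$ is nonzero. It is generated by the image of $\pi^\vee$, so $\theta\neq0$. As $\beta(\mu)(1)=\theta(\mu)$, we get $\beta\neq0$. The kernel of $\beta$ is then a proper closed $G$-stable submodule of $\pi^\vee$, so it is zero if $\pi$ is irreducible.
\end{proof}

\end{document}
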